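\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\allowdisplaybreaks

\title[Quadratic volume-surface systems]{Volume-surface systems with quadratic reactions on the boundary: Global existence and boundedness in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study volume-surface reaction-diffusion systems whose volume reactions, boundary fluxes and surface reactions may all be quadratic. The dimension, the positive diffusion coefficients and the size of the data are arbitrary. First, we prove an $L^2$-estimate for boundary traces, the counterpart on the boundary of the duality estimate of Pierre and Schmitt. It yields a global weak solution for every quadratic system with mass control. Second, the solution is classical for all times if each volume species belongs to a balance law involving at most two diffusion coefficients. This covers the reaction $A+B\rightleftharpoons C+D$ on a catalytic wall. Third, every single reversible reaction of order at most two on the boundary has a global classical solution, bounded uniformly in time, however its species are distributed between the volume and the surface.
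\end{abstract}
\maketitle

\noindent{\small\textbf{Classification AMS 2020:} 35A01, 35K57, 35K61, 35Q92.}

\noindent{\small\textbf{Keywords:} Volume-surface systems; Quadratic boundary reactions; Mass control; Trace estimates; Fractional heat operators.}

\section{Introduction and main results}

Elementary chemical reactions involve at most two molecules, so their rates are quadratic. For reactions inside a container, mass control and quadratic growth are known to give global classical solutions in every dimension. In heterogeneous catalysis and in cell biology, however, the reactions occur on a wall or a membrane, and the existing general theory stops well short of quadratic fluxes. This paper treats the quadratic case.

\subsection{Problem setting and state of the art}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain with $C^\infty$ boundary $M$ and outward normal $\nu$. For $u=(u_1,\dots,u_{m_1})$ and $v=(v_1,\dots,v_{m_2})$ we consider
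\begin{equation}\label{sys}
\left\{\begin{aligned}
\pa_tu_i-d_i\Delta u_i&=F_i(u)&&\text{in }\Omega\times(0,\infty),\\
d_i\pa_\nu u_i&=G_i(u,v)&&\text{on }M\times(0,\infty),\\
\pa_tv_j-\delta_j\Delta_Mv_j&=H_j(u,v)&&\text{on }M\times(0,\infty),
\end{aligned}\right.
\end{equation}
where $d_i,\delta_j>0$. Surface species may be absent. Throughout, the initial data are nonnegative and satisfy, for some $p>n$,
\begin{equation}\label{data}
(u_0,v_0)\in W^{2,p}(\Omega)^{m_1}\times W^{2,p}(M)^{m_2},\qquad d_i\pa_\nu u_{i,0}=G_i(u_0,v_0)\ \text{ on }M.
\end{equation}
We write $|u|=\sum_i|u_i|$ and $|v|=\sum_j|v_j|$. The following conditions refer to nonnegative arguments, and $L\geq0$ is a constant.
\begin{enumerate}[label=(A\arabic*),ref=A\arabic*]
\item\label{A1} (Local Lipschitz continuity) $F_i$, $G_i$, $H_j$ are locally Lipschitz.
\item\label{A2} (Quasi-positivity) $F_i,G_i\ge0$ when $u_i=0$, and $H_j\ge0$ when $v_j=0$.
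\item\label{A3} (Mass control)
\[
\sum_iF_i\le L(1+|u|),\qquad \sum_iG_i\le L(1+|u|+|v|),\qquad \sum_jH_j\le L(1+|u|+|v|).
\]
Positive weights in these sums can be absorbed into the unknowns.
\item\label{A4} (Quadratic growth) $|F_i|\le L(1+|u|^2)$ and $|G_i|,|H_j|\le L(1+|u|^2+|v|^2)$.
\end{enumerate}
Conditions \eqref{A1}--\eqref{A3} are those of Yang and Tang \cite{YT}. The model case is the reaction $U_1+U_2\rightleftharpoons U_3+U_4$, taking place in the volume and on the wall:
\begin{equation}\label{four}
\begin{aligned}
-F_1=-F_2=F_3=F_4&=k_1u_1u_2-k_2u_3u_4,\\
-G_1=-G_2=G_3=G_4&=k_3u_1u_2-k_4u_3u_4,\qquad k_1,\dots,k_4\ge0.
\end{aligned}
\end{equation}

Without boundary reactions the theory has two levels. The $L^2$ duality estimate of Pierre and Schmitt \cite{PS} makes quadratic rates integrable and leads to global weak solutions \cite{DFPV}. Global classical solutions in all dimensions were obtained by Caputo, Goudon and Vasseur \cite{CGV}, Souplet \cite{Sou}, and Fellner, Morgan and Tang \cite{FMT}, following Kanel \cite{Kan}; see also \cite{BDD}.

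Neither level has been available for quadratic boundary fluxes. Local solutions of \eqref{sys} were constructed in \cite{SM}. Global solutions are known when a comparison principle applies \cite{FLT,Dis}, or when the fluxes obey linear bounds or a triangular structure \cite{SM,Sha,AB}. The most general results, due to Morgan and Tang \cite{MT} and to Yang and Tang \cite{YT}, assume an intermediate sum condition. Its orders in the volume, in the flux and on the surface must satisfy
\[
r_\Omega<1+\frac2n,\qquad r_M<1+\frac1n,
\]
and $\mu_M\le1+\frac4{n+1}$ in \cite{MT}, or $\mu_M<2$ in \cite{YT}. For \eqref{four} one would need $r_M=2$. As pointed out in \cite{MT}, the usual duality method does not apply on its own to \eqref{sys}. For the related interface problems, weak solutions were found in \cite{CP} under linear transmission conditions with equal permeabilities. Hopf and Tang \cite{HT} recently constructed renormalised solutions for nonlinear entropy-dissipating transmission conditions, a notion that does not require the fluxes to be integrable. To our knowledge, even global weak solutions of \eqref{sys}, \eqref{four} were not known for general diffusion coefficients and large data.

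\subsection{Main results and key ideas}
Let $Q_T=\Omega\times(0,T)$ and $M_T=M\times(0,T)$. A \emph{global weak solution} consists of nonnegative functions such that, for all $T>0$,
\[
u_i\in C([0,T];L^1(\Omega))\cap L^1(0,T;W^{1,1}(\Omega)),\qquad v_j\in C([0,T];L^1(M))\cap L^1(0,T;W^{1,1}(M)),
\]
the rates $F_i(u)$, $G_i(u,v)$, $H_j(u,v)$ are integrable on $Q_T$ and $M_T$ respectively,
\[
\iint_{Q_T}(-u_i\pa_t\phi+d_i\nabla u_i\cdot\nabla\phi)=\int_\Omega u_{i,0}\phi(\cdot,0)+\iint_{Q_T}F_i(u)\phi+\iint_{M_T}G_i(u,v)\phi
\]
for all smooth $\phi$ with $\phi(\cdot,T)=0$, and the analogous identity holds for $v_j$.

\begin{theorem}\label{thm:weak}
Assume \eqref{A1}--\eqref{A4}. Then \eqref{sys} has a global weak solution, which agrees with the classical solution as long as the latter exists. There is $\beta>0$ such that, for every $T>0$,
\[
\|u\|_{L^2(Q_T)}+\|u\|_{L^2(M_T)}+\|v\|_{L^2(M_T)}\le C_T,\qquad |u(x,t)|\le C_T\operatorname{dist}(x,M)^{-2+\beta}\ \text{ in }Q_T.
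\]
\end{theorem}

For classical solutions we add a structural condition.
\begin{enumerate}[label=(A\arabic*),ref=A\arabic*,start=5]
\item\label{A5} (Binary balance) Every $i\in\{1,\dots,m_1\}$ belongs to an index set $S$ such that $\{d_k:k\in S\}$ has at most two elements and, for some $c_k>0$,
\[
\sum_{k\in S}c_kF_k\le L(1+|u|),\qquad \sum_{k\in S}c_kG_k\le L(1+|u|+|v|).
\]
\end{enumerate}

\begin{theorem}\label{thm:classical}
Assume \eqref{A1}--\eqref{A5}. Then \eqref{sys} has a unique global classical solution. If its total mass is bounded in time, for instance if $\sum_iF_i\le0$ and $\sum_iG_i+\sum_jH_j\le0$, then
\begin{equation}\label{uniform}
\sup_{t\ge0}\big(\|u(t)\|_{L^\infty(\Omega)}+\|v(t)\|_{L^\infty(M)}\big)<\infty.
\end{equation}
In particular, \eqref{sys}, \eqref{four} has a global, uniformly bounded classical solution for all $n\geq 2$ and all $d_1,\dots,d_4>0$.
\end{theorem}

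For the last assertion take $S=\{1,3\}$ and $S=\{2,4\}$. Reactions such as $U_1+U_2\rightleftharpoons V_1+V_2$, which move mass between the volume and the surface at a quadratic rate, do not satisfy \eqref{A3}. The next theorem includes them.

\begin{theorem}\label{thm:single}
Let $w=(u,v)$ and let $\sa,\sbb\in\mathbb N_0^{m_1+m_2}$ satisfy $|\sa|,|\sbb|\le2$, with $\sbb-\sa$ having entries of both signs. Let $k_\pm>0$ and
\[
F=0,\qquad (G,H)=(\sbb-\sa)\big(k_+w^{\sa}-k_-w^{\sbb}\big),\qquad w^{\sa}:=\prod_kw_k^{\sa_k}.
\]
Then \eqref{sys} has a unique global classical solution, and \eqref{uniform} holds.
\end{theorem}

\begin{remark}\hfill
\begin{itemize}
\item Theorems \ref{thm:weak} and \ref{thm:classical} use no entropy structure and no ordering of the species.
\item If $m_1\le2$, then \eqref{A5} follows from \eqref{A3}, whatever the number of surface species. Theorem \ref{thm:classical} also covers the Eley--Rideal reaction $U_1+V_1\rightleftharpoons U_2+V_2$ combined with linear sorption and any mass-dissipating quadratic chemistry among the surface species.
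\item We do not claim that the solutions of Theorem \ref{thm:weak} are unique, or bounded up to $M$. The cancellations between terms of higher order allowed in \cite{MT,YT} are not considered here.
\end{itemize}
\end{remark}

We now describe the proofs. The argument of \cite{YT} starts from a bound on $\int_0^tu\,ds$. Such a bound says that $u$ has average size at most $r^{-2}$ on a parabolic cylinder of radius $r$. This matches the scaling of a quadratic volume reaction. A quadratic flux, on the other hand, is invariant under $u\mapsto ru(rx,r^2t)$, so that the critical size is $r^{-1}$ and a whole power of $r$ is missing.

We therefore work with the traces $f_i=u_i|_M$. Up to terms of lower order, they satisfy
\[
\sqrt{d_i}\,\cL_{d_i}^{1/2}f_i=G_i,\qquad \cL_d=\pa_t+\lambda-d\Delta_M,
\]
and the operators $\cL_d$ commute with each other. The proof has four steps.
\begin{itemize}
\item Step 1. By the Li--Yau inequality, $\cL_a^\alpha\cL_b^{-s}$ has a \emph{positive} kernel when $a\le b$ and $\alpha>0$ is small. With $s=1$, this gives averages of size $r^{-2+\beta}$. As a result, quadratic volume reactions are a perturbation near $M$.
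\item Step 2. If $\operatorname{Re}z\ge0$ and $\sum_i\sqrt{z+d_i\mu}\,\xi_i=0$, then $\sum_{i,j}\sqrt{d_i+d_j}\,\xi_i\bar\xi_j\le0$. The same quadratic form is coercive on nonnegative vectors. These two facts give an $L^2$-bound and strong $L^2$-compactness of the traces, and hence Theorem \ref{thm:weak}.
\item Step 3. A balance law with two terms reads $\cL_a^{1/2}w_1+\cL_b^{1/2}w_2\le\text{lower order}$. Applying $\cL_a^{\alpha-1/2}\cL_b^{-1/2}$ turns the left side into a sum of two positive potentials of order $1-2\alpha$. This gives averages of size $r^{-1+2\alpha}$ and recovers the missing power.
\item Step 4. Quadratic terms are now subcritical, and Duhamel's formula bounds the solution in terms of its mass. Theorems \ref{thm:classical} and \ref{thm:single} follow.
\end{itemize}

Several ingredients are borrowed. The volume estimate in Step 1 is a version of the H\"older estimates for $\int_0^t\sum_id_iu_i\,ds$ in \cite{Kan,CGV,FMT,BDD}, and we add auxiliary species as in \cite{FMT}. Duality estimates were used to obtain strong $L^2$-compactness in \cite{LM}. The extension formula for $\cL_d^{1/2}$ is known \cite{ST}, and the negative definiteness behind Step 2 is classical \cite{BCR}.

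\medskip
\noindent\textbf{Organization of the paper.} Section \ref{sec:pre} contains the preliminaries and Section \ref{sec:vol} the estimates in the volume. Theorem \ref{thm:weak} is proved in Section \ref{sec:weak}, and Theorems \ref{thm:classical} and \ref{thm:single} in Section \ref{sec:cl}.

\medskip
\noindent\textbf{Notation.}
\begin{itemize}
\item $f=u|_M$, $\varrho(x)=\operatorname{dist}(x,M)$ and $\omega=\mathbf 1_{\{t>0\}}$. Positive and negative parts are written $w^\pm$.
\item $\la\cdot,\cdot\ra$ is the $L^2(M\times\R)$ pairing, and a star denotes the adjoint.
\item Inequalities between integral operators are inequalities between their kernels.
\item Constants $c,C$ may depend on the system, on the data, and on the mass bound $K$ of Lemma \ref{lem:mass}. They depend on $T$ only through $K$, unless they are written $C_T$.
\end{itemize}

\section{Preliminaries}\label{sec:pre}

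\subsection{Local solutions and their extension in time}
\begin{theorem}[{\cite[Theorem 3.2]{SM}; see also \cite[Theorem 2.1]{YT}}]\label{thm:local}
Assume \eqref{A1}, \eqref{A2} and \eqref{data}. Then \eqref{sys} has a unique classical solution on a maximal interval $(0,T_{\max})$. It is nonnegative, it is $C^{2,1}$ up to the boundary for $t>0$, and it is bounded and continuous in $L^p$ on $[0,T]$ for each $T<T_{\max}$. If $T_{\max}<\infty$, it is unbounded on $(0,T_{\max})$.
\end{theorem}

By a \emph{family} we mean bounded continuous functions $u_i$ on $\overline\Omega\times\R$ and $v_j$ on $M\times\R$, together with bounded measurable rates $F_i,G_i,H_j$, now regarded as functions of $(x,t)$. All of them vanish for $t\le0$, and the equations in \eqref{sys} hold weakly. For $u_i$ this means that
\begin{equation}\label{green}
d_i\la f_i,\pa_\nu\phi\ra=\la G_i,\phi\ra+\iint_{\Omega\times\R}\big(F_i\phi+u_i(\pa_t\phi+d_i\Delta\phi)\big)
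\end{equation}
for all $\phi\in C^{2,1}(\overline\Omega\times\R)$ that vanish for large $t$. The family is called nonnegative if $u,v\geq0$.

Fix $t_1\in(0,T_{\max})$ and a smooth $\zeta:\R\to[0,1]$ with $\zeta=0$ for $t\le t_1/2$ and $\zeta=1$ for $t\ge t_1$. Given $T\in(t_1,T_{\max})$, multiply the solution by $\zeta$, and continue it beyond $T$ with all reactions switched off. We call the resulting nonnegative family the \emph{extension at time $T$}. Its rates are bounded independently of $T$ for $t\le t_1$, equal the original rates on $(t_1,T)$, and vanish outside $[0,T]$. Under \eqref{A3} and \eqref{A4} it satisfies, with a larger $L$ independent of $T$,
\begin{equation}\label{struct}
\sum_iF_i\le L(\omega+|u|),\qquad \sum_iG_i,\ \sum_jH_j\le L(\omega+|f|+|v|),\qquad |F_i|\le L(\omega+|u|^2).
\end{equation}

\begin{lemma}\label{lem:mass}
Consider a nonnegative family whose rates vanish for $t>T$ and satisfy
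\[
\sum_iF_i\le L(\omega+|u|),\qquad \sum_iG_i+\sum_jH_j\le 2L(\omega+|f|+|v|).
\]
Then
\[
K:=\sup_t\Big(\int_\Omega|u|+\int_M|v|\Big)\le C_1e^{C_1T},\qquad \sup_t\int_t^{t+1}\!\!\int_M|f|\le C_1(1+K),
\]
where $C_1$ depends only on $L$, $\Omega$ and the diffusion coefficients.
\end{lemma}
\begin{proof}
Choose a smooth $\rho>0$ on $\overline\Omega$ with $\rho=1$ and $\min_id_i\,\pa_\nu\rho\ge2L+1$ on $M$. By \eqref{green}, the function $E=\int_\Omega\rho|u|+\int_M|v|$ satisfies $E'+\int_M|f|\le C(1+E)$. The mass is constant after time $T$, so both claims follow.
\end{proof}

The hypotheses of this lemma are in force for all nonnegative families below.

\subsection{Heat kernels and Morrey norms}
Fix $h_0\in(0,1/2)$ so small that $x=y-h\nu(y)$, with $y\in M$ and $0\le h\le 2h_0$, defines coordinates near $M$ with $h=\varrho(x)$. In these coordinates $dx=J\,dy\,dh$ and
\begin{equation}\label{collar}
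\Delta=\pa_h^2+\Delta_M+\mathcal R,\qquad |\mathcal R\phi|\le C\big(|\pa_h\phi|+|\nabla_M\phi|+h|\nabla_M^2\phi|\big).
\end{equation}
For a function $w$ on $\overline\Omega\times\R$, its \emph{slice} $w^{(h)}$ is the function $(y,t)\mapsto w(y-h\nu(y),t)$ on $M\times\R$.

Let $X$ be $M$ or $\Omega$, let $n_X$ be its dimension, and let $P_t=e^{t\Delta_X}$ have kernel $p_t$. On $\Omega$ we use the Neumann Laplacian. The following facts are known.
\begin{enumerate}[label=(K\arabic*),ref=K\arabic*]
\item\label{K1} $p_t(x,x')\le C(t\wedge1)^{-n_X/2}e^{-c|x-x'|^2/t}$. Moreover $p_t(x,x')\ge cr^{-n_X}$ if $|x-x'|\le r\le h_0$ and $t/r^2$ stays in a compact subset of $(0,\infty)$.
\item\label{K2} For some $\kappa>0$, the function $t\mapsto t^\kappa p_t(x,x')$ is nondecreasing on $(0,\infty)$.
\item\label{K3} On $M$, $|\nabla_M^jp_t|\le Ct^{-j/2}p_{Ct}$ for $j=1,2$. In particular $|\pa_tp_t|\le Ct^{-1}p_{Ct}$.
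\item\label{K4} The Dirichlet heat kernel of $\Omega$ is at most
\[
C\Big(1\wedge\frac{\varrho(x)}{\sqrt t}\Big)\Big(1\wedge\frac{\varrho(x')}{\sqrt t}\Big)t^{-n/2}e^{-c|x-x'|^2/t-ct}.
\]
\end{enumerate}
For \eqref{K1} and \eqref{K4} see \cite{LY,Wang,Dav,Zha}. For $t\le1$, \eqref{K2} follows from the Li--Yau inequality $\pa_t\log p_t\ge-C(1+1/t)$, proved in \cite{LY} for closed manifolds and in \cite{Wang} for the Neumann problem with nonconvex boundary. For $t\le 1$, \eqref{K3} follows from \cite{StT} and two-sided Gaussian bounds. For $t\ge1$, both hold because $p_t$ is bounded below on each connected component while its derivatives decay exponentially.

Let $B_r(x)=\{x'\in X:|x-x'|<r\}$. For $\gamma>0$ define
\[
[w]_\gamma=\sup_{0<r\le h_0,\ x\in X,\ t\in\R}r^{\gamma-n_X-2}\int_{t-r^2}^t\int_{B_r(x)}|w|.
\]
This norm is nonincreasing in $\gamma$. We add a superscript $\Omega$ when $X=\Omega$. The definition applies to measures too, and $[g\,dS]^\Omega_{\gamma+1}\le C[g]_\gamma$ for $g$ on $M\times\R$. Treating small and large radii separately gives
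\begin{equation}\label{interp}
[w]_{\gamma'}\le\eps[w]_\gamma+C_\eps\sup_t\int_t^{t+1}\!\!\int_X|w|\qquad(\gamma'>\gamma,\ \eps>0).
\end{equation}
For $u$, $f$ and $v$, the last term is controlled by Lemma \ref{lem:mass}. By \eqref{K1} and a covering argument, for fixed $d>0$ and $w\ge0$,
\begin{equation}\label{average}
r^{-2}\int_{r^2}^{2r^2}P_{d\tau}w(t-\tau)\,d\tau\le Cr^{-\gamma}[w]_\gamma\qquad(0<r\le h_0).
\end{equation}

\subsection{Fractional powers}
Let $\cL_d=\pa_t+\lambda-d\Delta_X$ on $X\times\R$. We take $\lambda=1$ except in Section \ref{sec:weak}, where $\lambda\ge1$ is large. After a Fourier transform in $t$ and an expansion in eigenfunctions of $-\Delta_X$, the operator $\cL_d$ is multiplication by $z+d\mu$, where $\operatorname{Re}z=\lambda$ and $\mu\ge0$. Hence all functions of these operators commute.

Put $S^d_\tau w(t)=e^{-\lambda\tau}P_{d\tau}w(t-\tau)$. For $s>0$ and $0<\alpha<1$,
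\begin{equation}\label{powers}
\cL_d^{-s}=\frac1{\Gamma(s)}\int_0^\infty\tau^{s-1}S_\tau^d\,d\tau,\qquad
\cL_d^\alpha=\frac\alpha{\Gamma(1-\alpha)}\int_0^\infty(I-S^d_\tau)\frac{d\tau}{\tau^{1+\alpha}}.
\end{equation}
The product $S^a_{\tau_1}S^b_{\tau_2}$ has time lag $\tau=\tau_1+\tau_2$ and spatial kernel $e^{-\lambda\tau}p_{a\tau_1+b\tau_2}$. Thus \eqref{K2} gives, for $a\le b$,
\begin{equation}\label{mix}
\cL_a^{-s}\le C\cL_b^{-s},\qquad 0\le\cL_a^{-s}\cL_b^{-s'}\le C\cL_b^{-s-s'}.
\end{equation}
Fix $D$ much larger than all diffusion coefficients, and set
\[
I_\sigma w(t)=\int_0^\infty\tau^{\sigma/2-1}e^{-\tau/2}P_{D\tau}w(t-\tau)\,d\tau.
\]
Then $\cL_d^{-\sigma'/2}\le CI_\sigma$ whenever $d\le D$ and $\sigma'\ge\sigma>0$. For $w\geq 0$ we have
\begin{equation}\label{potential}
[w]_\sigma\le C\|\cL_d^{-\sigma/2}w\|_\infty,\qquad \|I_\sigma w\|_\infty\le C[w]_\gamma\quad(\gamma<\sigma).
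\end{equation}
For the first inequality, evaluate the potential at $(x,t+r^2)$ and use the lower bound in \eqref{K1}. For the second, sum \eqref{average} over dyadic time lags, and use the factor $e^{-\tau/2}$ for large lags.

The next lemma is the source of all gains in the Morrey scale.

\begin{lemma}\label{lem:pos}
There is $\alpha_0\in(0,1/4]$ with the following property. If $a\le b$ are among the diffusion coefficients, $s\in\{1/2,1\}$ and $0<\alpha\le\alpha_0$, then
\[
\cL_a^\alpha\cL_b^{-s}\ge c\,\cL_b^{\alpha-s}.
\]
On $M$ we also have $\cL_a^\alpha\cL_b^{-s}\le C\cL_D^{\alpha-s}$.
\end{lemma}
\begin{proof}
Let $b_\theta=b-\theta(b-a)$. By \eqref{powers}, the kernel of $\cL_a^\alpha\cL_b^{-s}$ at time lag $\tau$ is
\begin{equation}\label{kernel}
\frac{\alpha\,e^{-\tau}\tau^{s-\alpha-1}}{\Gamma(1-\alpha)\Gamma(s)}\left(\frac{p_{b\tau}}\alpha+\int_0^1\Big(p_{b\tau}-(1-\theta)^{s-1}p_{b_\theta\tau}\Big)\frac{d\theta}{\theta^{1+\alpha}}\right).
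\end{equation}
By \eqref{K2}, $p_{b_\theta\tau}\le(b/b_\theta)^\kappa p_{b\tau}$. These two kernels have the same mass, so their $L^1$-distance is $O(\theta)$. The integrals therefore converge absolutely in operator norm, which justifies \eqref{kernel}. For $\alpha\le1/4$, the large bracket is at least
\[
p_{b\tau}\left(\frac1\alpha-\int_0^1\Big((1-\theta)^{-1/2}(b/b_\theta)^\kappa-1\Big)\frac{d\theta}{\theta^{5/4}}\right).
\]
The integral is finite and independent of $\alpha$. This proves the lower bound for small $\alpha$. On $M$, \eqref{K2} and \eqref{K3} give $|p_{b\tau}-p_{b_\theta\tau}|\le C\theta p_{D\tau}$, and the upper bound follows from \eqref{kernel}.
\end{proof}

From now on $\beta:=2\alpha_0$.

\subsection{The equation for the trace}
A \emph{test function} on $M\times\R$ is a function in $\bigcap_kH^k(M\times\R)$ that vanishes for large $t$. The adjoints of the operators above preserve this class. For a test function $\phi$ and $h>0$ put
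\begin{equation}\label{poisson}
\phi^d_h=e^{-h(\cL_d^*/d)^{1/2}}\phi=\int_0^\infty\pi_{h/\sqrt d}(\tau)(S_\tau^d)^*\phi\,d\tau,\qquad \pi_h(\tau)=\frac{h\,e^{-h^2/4\tau}}{\sqrt{4\pi\tau^3}}.
\end{equation}
Let $\chi(h)\in[0,1]$ be a smooth cutoff, equal to $1$ near $h=0$ and supported in $[0,h_0)$.

\begin{lemma}\label{lem:trace}
Let $w$ be bounded and continuous on $\overline\Omega\times\R$ and vanish for $t\le0$. Suppose that $(\pa_t+\lambda-d\Delta)w=\Phi$ and $d\pa_\nu w=R$ weakly, with $\Phi$ and $R$ bounded. Then, for every test function $\phi$,
\begin{equation}\label{traceeq}
\sqrt d\,\la w|_M,(\cL_d^*)^{1/2}\phi\ra=\la R,\phi\ra+\int_0^{h_0}\Big(\la\chi J\Phi^{(h)},\phi_h^d\ra+\la w^{(h)},e_h^d\ra\Big)dh,
\end{equation}
where, with $C$ independent of $\lambda$,
\begin{equation}\label{error}
|e_h^d|\le C\big(|\phi_h^d|+|\pa_h\phi^d_h|+|\nabla_M\phi^d_h|+h|\nabla_M^2\phi_h^d|\big).
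\end{equation}
\end{lemma}
\begin{proof}
The function $\phi_h^d$ is smooth up to $h=0$. It satisfies $d\pa_h^2\phi_h^d=\cL_d^*\phi_h^d$, and $-d\pa_h\phi_h^d=\sqrt d\,(\cL_d^*)^{1/2}\phi$ at $h=0$. Insert $\chi\phi_h^d$ into Green's identity \eqref{green}. By \eqref{collar} we obtain \eqref{traceeq} with
\[
e_h^d=dJ\big(\chi\mathcal R\phi_h^d+[\Delta,\chi]\phi_h^d\big),
\]
and this function satisfies \eqref{error}.
\end{proof}

\section{Estimates in the volume}\label{sec:vol}

\subsection{Consequences of mass control}
\begin{lemma}\label{lem:morrey}
A nonnegative family with \eqref{struct} satisfies $[u]^\Omega_{2-\beta}+[f]_{2-\beta}+[v]_{2-\beta}\le C$.
\end{lemma}
\begin{proof}
Let $\gamma=2-\beta$ and $g=\omega+|f|+|v|$. We first work on $X=\Omega$, where
\[
u_i=\cL_{d_i}^{-1}(F_i+u_i+G_i\,dS).
\]
Let $a=\min_id_i$, $b=\max_id_i$ and $\cT=\cL_a^{\alpha_0-1}\cL_b^{-1}$. We have $\cL_{d_i}=\theta_i\cL_a+(1-\theta_i)\cL_b$ for some $\theta_i\in[0,1]$. Lemma \ref{lem:pos} and \eqref{mix} give
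\[
\cT\cL_{d_i}=\theta_i\cL_a^{\alpha_0}\cL_b^{-1}+(1-\theta_i)\cL_a^{\alpha_0-1}\ge c\,\cL_a^{-\gamma/2},\qquad 0\le\cT\le CI_{4-\beta}.
\]
Apply $\cT\cL_{d_i}$ to $u_i$ and sum over $i$. By \eqref{struct},
\[
\cL_a^{-\gamma/2}|u|\le CI_{4-\beta}(\omega+|u|+g\,dS).
\]
Since $3<4-\beta$, \eqref{potential} yields $[u]_\gamma^\Omega\le C(1+[u]_3^\Omega+[g]_2)$. The same argument on $X=M$ yields $[v]_\gamma\le C[g]_3$.

To estimate the trace, use $\phi=\eta(y,t)\big((1-h/r)^+\big)^3$ in \eqref{green}. Here $\eta\geq0$ is a standard cutoff that equals $1$ on a surface cylinder of radius $r\le h_0$ and is supported in a cylinder of comparable size. Then $\pa_\nu\phi=3\eta/r$ and $|\pa_t\phi|+|\Delta\phi|\le Cr^{-2}$. Summing over $i$ gives
\[
r^{-1}\la|f|,\eta\ra\le Cr^{n-\gamma}\big([g]_{\gamma+1}+1+[u]^\Omega_\gamma\big),
\]
that is, $[f]_\gamma\le C(1+[u]_\gamma^\Omega+[g]_{\gamma+1})$. Altogether,
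\[
[u]_\gamma^\Omega+[f]_\gamma+[v]_\gamma\le C\big(1+[u]_2^\Omega+[f]_2+[v]_2\big).
\]
All these norms are finite, so \eqref{interp} absorbs the right side.
\end{proof}

\begin{lemma}\label{lem:interior}
A nonnegative family with \eqref{struct} satisfies $|u|\le C\varrho^{-2+\beta}$. Consequently,
\begin{equation}\label{hardy}
|F_i|\le C\varrho^{-2+\beta}(\omega+|u|),\qquad |u|\le C_\eta\,\omega\ \text{ on }\{\varrho\ge\eta\}\quad\text{for every }\eta>0.
\end{equation}
Property \eqref{hardy} also holds, without \eqref{struct}, if $|F_i|\le C\omega$.
\end{lemma}
\begin{proof}
We use the interior estimate for the heat equation: for $r<\varrho(x)$,
\begin{equation}\label{local}
u_i(x,t)\le Cr^{-n-2}\int_{t-r^2}^t\int_{B_r(x)}u_i+Cr^2\sup_{B_r(x)\times(t-r^2,t)}|F_i|.
\end{equation}
Let $\gamma=2-\beta$. Choose $(x,t)$ where $\varrho^\gamma|u|$ is at least half its supremum, and put $N=|u(x,t)|$. We may assume $N\ge1$. Then $|u|\le8N$ on $B_{\varrho(x)/2}(x)\times\R$. By \eqref{local} and Lemma \ref{lem:morrey},
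\[
N\le Cr^{-\gamma}+Cr^2N^2\qquad\text{for }r\le\min\{\varrho(x)/2,h_0\}.
\]
Take $r=\min\{\varrho(x)/2,\eps N^{-1/2}\}$ with $\eps$ small and fixed. Then $N\le C\varrho(x)^{-\gamma}+CN^{\gamma/2}$. As $\gamma<2$, it follows that $\varrho(x)^\gamma N\le C$. This proves the first claim, and \eqref{hardy} follows from \eqref{struct}. If $F$ is bounded, \eqref{hardy} follows directly from \eqref{local} and the mass bound.
\end{proof}

\subsection{Control of the slices by the trace}
For $\lambda\ge1$ let $\|w\|_\lambda=\|e^{-\lambda t}w\|_{L^2(M\times\R)}$.

\begin{lemma}\label{lem:slice}
Let $\|\cdot\|$ denote either $[\cdot]_\gamma$ or $\|\cdot\|_\lambda$. A nonnegative family with \eqref{hardy} satisfies
\[
\sup_{0\le h\le h_0}\|u^{(h)}\|\le C(1+\|f\|),
\]
with $C$ independent of $\lambda$.
\end{lemma}
\begin{proof}
Define
\[
\mathcal G_\tau w(y,t)=\tau^{-(n-1)/2}\int_Me^{-c|y-y'|^2/\tau}w(y',t-\tau)\,dy'.
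\]
These operators are bounded for $\|\cdot\|$, uniformly in $\tau>0$ and $\lambda$. For $\|\cdot\|_\lambda$ this is Schur's test. For $[\cdot]_\gamma$, cover $M$ by balls $B_k$ of radius $r$ with bounded overlap. For every ball $B$ of radius $r$,
\[
\sum_k\sup_{y'\in B_k}\int_B\tau^{-(n-1)/2}e^{-c|y-y'|^2/\tau}dy\le C,
\]
as one checks separately for $\tau\le r^2$ and $\tau>r^2$. This gives the bound.

Now represent $u_i$ by the Dirichlet heat kernel, with boundary values $f_i$ and source $F_i$. Let $\eta<h_0$. By \eqref{hardy}, the part of $F_i$ in $\{\varrho\ge\eta\}$ contributes at most $C_\eta\omega$. The bound \eqref{K4}, and the bound for the normal derivative of the kernel that it implies, give
\begin{align*}
u_i^{(h)}\le{}& C\int_0^\infty h\tau^{-3/2}e^{-ch^2/\tau}\mathcal G_\tau f_i\,d\tau\\
&+C\int_0^\eta\!\!\int_0^\infty\min\{\tau^{-1/2},h'/\tau\}e^{-c\tau}\mathcal G_\tau|F_i^{(h')}|\,d\tau\,dh'+C_\eta\omega.
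\end{align*}
The first weight has an integral independent of $h$. The second has $\tau$-integral at most $Ch'|\log h'|$. Therefore the finite quantity $\Sigma=\sup_h\|u^{(h)}\|$ satisfies
\[
\Sigma\le C\|f\|+C(1+\Sigma)\int_0^\eta h^{-1+\beta}|\log h|\,dh+C_\eta .
\]
A sufficiently small $\eta$ completes the proof.
\end{proof}

\section{Global existence of weak solutions}\label{sec:weak}

In this section the operators $\cL_d$ act on $M\times\R$ with a parameter $\lambda\ge1$, constants are independent of $\lambda$, and $\|\cdot\|_2$ is the norm of $L^2(M\times\R)$.

\subsection{A duality estimate on the boundary}
\begin{lemma}\label{lem:alg}
Let $s\in\{1/2,1\}$, $a_1,\dots,a_m>0$ and $\eps>0$. For all $\xi\in\mathbb C^m$, $\operatorname{Re}z\ge0$ and $\mu\ge0$ with $(z,\mu)\ne0$,
\[
q(\xi):=\sum_{i,j}(a_i+a_j)^s\xi_i\bar\xi_j\le\eps|\xi|^2+C_\eps\bigg|\sum_i\frac{(z+a_i\mu)^s}{(z+\mu)^s}\,\xi_i\bigg|^2 .
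\]
\end{lemma}
\begin{proof}
By homogeneity we may assume $|\xi|=1$ and $|z|+\mu=1$. By compactness it is then enough to show that
\begin{equation}\label{null}
\sum_i(z+a_i\mu)^s\xi_i=0\quad\Longrightarrow\quad q(\xi)\le0 .
\end{equation}
If $\operatorname{Re}x_i\ge0$ and $\sum_i\eta_i=0$, then
\begin{equation}\label{negdef}
\sum_{i,j}(x_i+\bar x_j)^s\eta_i\bar\eta_j\le0.
\end{equation}
Indeed, for $s=1$ the sum vanishes. For $s=1/2$, the formula $\sqrt x=\frac1{2\sqrt\pi}\int_0^\infty(1-e^{-x\tau})\tau^{-3/2}d\tau$ shows that it equals
\[
-\frac1{2\sqrt\pi}\int_0^\infty\Big|\sum_i\eta_ie^{-x_i\tau}\Big|^2\tau^{-3/2}d\tau .
\]

If $\mu=0$, the hypothesis of \eqref{null} says $\sum_i\xi_i=0$, and \eqref{negdef} with $x_i=a_i$ gives the conclusion. If $\mu>0$, take $x_i=a_i\mu$ and $\eta_i=\xi_i$, and add the point $x_0=\bar z$ with $\eta_0=-\sum_i\xi_i$. Then \eqref{negdef} reads
\[
\mu^sq(\xi)+2\operatorname{Re}\Big(\bar\eta_0\sum_i(z+a_i\mu)^s\xi_i\Big)+(2\operatorname{Re}z)^s|\eta_0|^2\le0,
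\]
which proves \eqref{null}.
\end{proof}

For real vector-valued functions $f,v$ with $\|f\|_\lambda,\|v\|_\lambda<\infty$, define
\[
Yf=\sum_i\sqrt{d_i}\,\cL_1^{-1/2}\cL_{d_i}^{1/2}(e^{-\lambda t}f_i),\qquad Zv=\sum_j\cL_1^{-1}\cL_{\delta_j}(e^{-\lambda t}v_j).
\]
These are bounded linear maps into $L^2(M\times\R)$.

\begin{lemma}\label{lem:coercive}
For such $f$ and $v$,
\[
\|f\|_\lambda\le C(\|f^-\|_\lambda+\|Yf\|_2),\qquad \|v\|_\lambda\le C(\|v^-\|_\lambda+\|Zv\|_2).
\]
\end{lemma}
\begin{proof}
Let $\xi_i=\sqrt{d_i}e^{-\lambda t}f_i$. Lemma \ref{lem:alg} with $s=1/2$ and Plancherel's theorem give
\[
\iint q(\xi)\le\eps\|f\|_\lambda^2+C_\eps\|Yf\|_2^2.
\]
All coefficients of $q$ are positive, so for real $\xi$,
\[
q(\xi)=q(\xi^+)+q(\xi^-)-2\sum_{i,j}\sqrt{d_i+d_j}\,\xi_i^+\xi_j^-\ge c|\xi|^2-C|\xi||\xi^-|.
\]
Choosing $\eps$ small proves the first estimate. The second follows in the same way with $s=1$.
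\end{proof}

\begin{lemma}\label{lem:Y}
Every family, with no sign condition, satisfies
\begin{align*}
\|Yf\|_2+\|Zv\|_2\le{}&C\lambda^{-1/2}\Big(\Big\|\sum_iG_i\Big\|_\lambda+\Big\|\sum_jH_j\Big\|_\lambda+\int_0^{h_0}\Big\|\sum_iF_i^{(h)}\Big\|_\lambda dh\Big)\\
&+C\int_0^{h_0}\Big((h\wedge\lambda^{-1/2})\|F^{(h)}\|_\lambda+e^{-ch\sqrt\lambda}\|u^{(h)}\|_\lambda\Big)dh .
\end{align*}
\end{lemma}
\begin{proof}
We have $Zv=\cL_1^{-1}(e^{-\lambda t}\sum_jH_j)$, and $\cL_1^{-1}$ has norm at most $\lambda^{-1}$ on $L^2$.

For $Y$, take $\psi\in C_c^\infty(M\times\R)$ with $\|\psi\|_2\le1$, and set $\phi=(\cL_1^*)^{-1/2}\psi$. Both $|z+d\mu|^{1/2}$ and $\operatorname{Re}(z+d\mu)^{1/2}$ are comparable to $(|z|+\mu)^{1/2}\ge\lambda^{1/2}$. Plancherel's theorem, \eqref{error} and the $H^2$-estimate for $\Delta_M$ therefore give
\[
\|\phi\|_2\le \lambda^{-1/2},\qquad \|\phi_h^d-\phi\|_2\le C(h\wedge\lambda^{-1/2}),\qquad \|e_h^d\|_2\le Ce^{-ch\sqrt\lambda}.
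\]
Apply Lemma \ref{lem:trace} to $e^{-\lambda t}u_i$ and sum over $i$. The left side becomes $\la Yf,\psi\ra$. In the term containing $F_i$, write $\phi_h^{d_i}=\phi+(\phi_h^{d_i}-\phi)$. The first part involves only $\sum_iF_i$, and the claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The proof of Theorem \ref{thm:weak}}
\begin{proof}
\emph{Step 1: approximation.} Let $\vartheta:[0,\infty)\to[0,1]$ be smooth, with $\vartheta=1$ on $[0,1]$ and $\vartheta=0$ on $[2,\infty)$. Multiply $F$ by $\vartheta(|u|/k)$, and multiply $G$ and $H$ by $\vartheta((|u|+|v|)/k)$. The new nonlinearities are bounded and satisfy \eqref{A1}--\eqref{A4} with the same $L$. For large $k$, \eqref{data} is preserved, and Theorem \ref{thm:local} gives a global classical solution. On each compact subinterval of $[0,T_{\max})$, it equals the solution of \eqref{sys} once $k$ is large.

Fix $T>t_1$ and let $(u^k,v^k)$ be the extension at time $T$. It satisfies \eqref{struct} uniformly in $k$. Put
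\[
\ell^k=L\mathbf 1_{(0,T)}(1+|u^k|),\qquad g^k=L\mathbf 1_{(0,T)}(1+|f^k|+|v^k|).
\]
Add one volume species with rates $\ell^k-\sum_iF_i^k$ and $g^k-\sum_iG_i^k$, and one surface species with rate $g^k-\sum_jH_j^k$. They have diffusion coefficient $1$ and vanish for $t\le0$. Their rates are nonnegative, so they are nonnegative. From now on $(u^k,v^k)$ denotes this enlarged family, while $\ell^k$ and $g^k$ are unchanged. It satisfies \eqref{struct} with a larger constant, and
\begin{equation}\label{equal}
\sum_iF_i^k=\ell^k,\qquad \sum_iG_i^k=\sum_jH_j^k=g^k .
\end{equation}
By Lemma \ref{lem:mass}, the constants below depend on $T$ but not on $k$.

\emph{Step 2: the $L^2$-bound.} Lemmas \ref{lem:interior} and \ref{lem:slice} give
\begin{equation}\label{slices}
\|(u^k)^{(h)}\|_\lambda+\|(\ell^k)^{(h)}\|_\lambda+h^{2-\beta}\|(F^k)^{(h)}\|_\lambda\le C_T(1+\|f^k\|_\lambda).
\end{equation}
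Note that $\int_0^{h_0}(h\wedge\lambda^{-1/2})h^{-2+\beta}dh\le C\lambda^{-\beta/2}$. Since $f^k,v^k\geq0$, Lemmas \ref{lem:coercive} and \ref{lem:Y} and \eqref{equal} yield
\[
\|f^k\|_\lambda+\|v^k\|_\lambda\le C_T\lambda^{-\beta/2}\big(1+\|f^k\|_\lambda+\|v^k\|_\lambda\big).
\]
For large $\lambda$ we obtain $\|f^k\|_\lambda+\|v^k\|_\lambda\le1$. By \eqref{slices} and \eqref{hardy}, $u^k$ is also bounded in $L^2(Q_T)$. Hence \eqref{A4} shows that all rates are bounded in $L^1$.

\emph{Step 3: convergence almost everywhere.} Write Duhamel's formula for $u^k$ and $v^k$, and split the kernels with a smooth cutoff at time lag $\eps$. By \eqref{K1}, the short lags contribute $O(\sqrt\eps)$ in $L^1$ to $u^k$, $f^k$ and $v^k$. For fixed $\eps$, the remaining part is bounded and equicontinuous on bounded time intervals. Along a subsequence, therefore,
\[
u^k\to u\ \text{ a.e.\ in }\Omega\times\R,\qquad (f^k,v^k)\to(f,v)\ \text{ a.e.\ in }M\times\R .
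\]
The rates converge almost everywhere too. Moreover, $(f^k,v^k)\rightharpoonup(f,v)$ weakly for the norm $\|\cdot\|_\lambda$.

By \eqref{hardy}, on each slice with $h>0$ the functions $u^k$, $\ell^k$ and $F^k$ are bounded by $C_h\omega$. They therefore converge in $\|\cdot\|_\lambda$ for almost every $h$. Dominated convergence in $h$, using \eqref{slices}, together with the interior bound gives $u^k\to u$ in $L^2(Q_T)$.

\emph{Step 4: strong convergence on the boundary.} Let
\[
\Lambda=\limsup_{k\to\infty}\big(\|f^k-f\|_\lambda+\|v^k-v\|_\lambda\big)<\infty .
\]
Since $(f^k-f)^-\le f$ and $(v^k-v)^-\le v$, these negative parts tend to zero in $\|\cdot\|_\lambda$ by dominated convergence.

Apply Lemma \ref{lem:Y} to the difference of the families with indices $k$ and $l$. The integrands in $h$ are bounded by $C_Th^{-1+\beta}$ and tend to zero for almost every $h$ as $k,l\to\infty$. Also, $\limsup_{k,l}\|g^k-g^l\|_\lambda\le C\Lambda$. Let first $l\to\infty$, using weak lower semicontinuity, and then $k\to\infty$. We obtain
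\[
\limsup_{k\to\infty}\big(\|Y(f^k-f)\|_2+\|Z(v^k-v)\|_2\big)\le C\lambda^{-1/2}\Lambda .
\]
Lemma \ref{lem:coercive} now gives $\Lambda\le C\lambda^{-1/2}\Lambda$. Thus $\Lambda=0$, provided $\lambda$ was chosen large enough.

\emph{Step 5: conclusion.} Discard the two auxiliary species and the cutoff $\zeta$. On $[0,t_1]$ the approximate solutions do not depend on $k$. By Steps 3 and 4, \eqref{A4} and Vitali's theorem, their rates converge to $F(u)$ in $L^1(Q_T)$, and to $G(f,v)$ and $H(f,v)$ in $L^1(M_T)$.

The standard bounds $\|p_t(\cdot,x')\|_{L^1}=1$ and $\|\nabla p_t(\cdot,x')\|_{L^1}\le Ct^{-1/2}$ and Duhamel's formula then give convergence in $C([0,T];L^1)\cap L^1(0,T;W^{1,1})$. In particular $f$ is the trace of $u$, and the weak formulation passes to the limit. So do the bounds of Step 2 and Lemma \ref{lem:interior}. A diagonal argument in $T$ finishes the proof.
\end{proof}

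\section{Classical solutions and uniform-in-time bounds}\label{sec:cl}

We return to $\lambda=1$.

\subsection{Balance laws with two terms}
A \emph{component} $w$ of a nonnegative family is one of the following:
\begin{itemize}
\item a nonnegative linear combination of volume species with a common diffusion coefficient, in which case its \emph{type} is $s=1/2$;
\item a nonnegative linear combination of surface species with a common diffusion coefficient, in which case its type is $s=1$.
\end{itemize}
Its boundary rate $R$ is the same combination of the $G_i$ or of the $H_j$. Its volume rate $\Phi$ is the same combination of the $F_i$ if $s=1/2$, and is zero if $s=1$. Morrey norms of components are taken on $M$.

\begin{proposition}\label{prop:pair}
Consider a nonnegative family with \eqref{hardy}. Let $w_1,w_2$ be components of types $s_1,s_2$ such that, for some $g\ge0$,
\[
\Phi_1+\Phi_2\le C(\omega+|u|),\qquad R_1+R_2\le C(\omega+g).
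\]
Let $0<\alpha\le\alpha_0$, $\sigma_1=2s_2-2\alpha$ and $\sigma_2=2s_1-2\alpha$. Then
\begin{equation}\label{pair}
[w_1]_{\sigma_1}+[w_2]_{\sigma_2}\le C\Big(1+[g]_{2-3\alpha}+[v]_2+\sum_{k:\,s_k=1/2}[f]_{\sigma_k+\beta/4}\Big).
\end{equation}
\end{proposition}

Note that the exponent obtained for each component is determined by the type of its partner.

\begin{proof}
Let the diffusion coefficients of $w_1,w_2$ be $a_1\le a_2$, and define on $M\times\R$
\[
\cT=\cL_{a_1}^{\alpha-s_1}\cL_{a_2}^{-s_2},\qquad \cT_k=\cT\cL_{a_k}^{s_k}.
\]
Then $\cT_1=\cL_{a_1}^\alpha\cL_{a_2}^{-s_2}$ and $\cT_2=\cL_{a_1}^{\alpha-s_1}$. By Lemma \ref{lem:pos} and \eqref{mix},
\begin{equation}\label{Tk}
c\,\cL_{a_1}^{-\sigma_k/2}\le\cT_k\le C\cL_D^{-\sigma_k/2},\qquad 0\le\cT\le C\cL_D^{\alpha-s_1-s_2}.
\end{equation}
Take $0\le\psi\in C_c^\infty(M\times\R)$ with $\iint\psi=1$, and put $\phi=\cT^*\psi\ge0$.

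\emph{Bounds for the extension of $\phi$.} Suppose $s_k=1/2$, so that $2(s_1+s_2-\alpha)=\sigma_k+1$. Write $\phi_h=\phi_h^{a_k}$ and $e_h=e_h^{a_k}$. For every $\eps>0$ we have $\pi_h(\tau)\le C_\eps h^{-\eps}\tau^{\eps/2-1}$.

By \eqref{poisson} and \eqref{powers}, the kernel of $\psi\mapsto\phi_h$ at time lag $\tau$ is a positive mixture of the kernels $e^{-\tau}p_{a\tau}$ with $a_1\le a\le a_2$. The total weight of the mixture is the convolution of $\pi_{h/\sqrt{a_k}}$ with a multiple of $\tau^{(\sigma_k+1)/2-1}$. It is therefore at most $C_\eps h^{-\eps}\tau^{(\sigma_k+1+\eps)/2-1}$. By \eqref{K2} and \eqref{K3}, each tangential derivative costs a factor $\tau^{-1/2}$. Take $\eps=\beta/2$ for $\phi_h$ and $\nabla_M\phi_h$, and $\eps=1+\beta/2$ for $\nabla_M^2\phi_h$. This gives
\[
|\phi_h|+|\nabla_M\phi_h|+h|\nabla_M^2\phi_h|\le Ch^{-\beta/2}I^*_{\sigma_k+\beta/2}\psi .
\]
The function $-\sqrt{a_k}\,\pa_h\phi_h$ is the extension \eqref{poisson} of $\cT_k^*\psi$. By the upper bound for $\cT_k$ in \eqref{Tk}, it obeys the same estimate. Using \eqref{error}, and integrating $\pa_h\phi_h$ in $h$, we obtain
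\begin{equation}\label{testbounds}
\phi+|e_h|+h^{-1}|\phi_h-\phi|\le Ch^{-\beta/2}I^*_{\sigma_k+\beta/2}\psi .
\end{equation}

\emph{The balance.} If $s_k=1/2$, apply Lemma \ref{lem:trace} to $w_k$, with source $\Phi_k+w_k$, and set $c_k=\sqrt{a_k}$. If $s_k=1$, test $\cL_{a_k}w_k=R_k+w_k$ with $\phi$, and set $c_k=1$. Adding the two identities gives
\begin{align*}
\sum_kc_k\la\cT_kw_k,\psi\ra={}&\Big\la R_1+R_2+\sum_{s_k=1}w_k,\phi\Big\ra+\int_0^{h_0}\Big\la\chi J\sum_{s_k=1/2}(\Phi_k+w_k)^{(h)},\phi\Big\ra dh\\
&+\sum_{s_k=1/2}\int_0^{h_0}\Big(\big\la\chi J(\Phi_k+w_k)^{(h)},\phi_h^{a_k}-\phi\big\ra+\la w_k^{(h)},e_h^{a_k}\ra\Big)dh .
\end{align*}

We have $\cT\le CI_{2-2\alpha}$ in all cases, and $\cT\le CI_{3-2\alpha}$ if a surface component is present. Since $\phi\ge0$, \eqref{potential} bounds the first term on the right from above by $C(1+[g]_{2-3\alpha}+[v]_2)$.

For the integrals, use the hypothesis on $\Phi_1+\Phi_2$, the bound \eqref{hardy} and \eqref{testbounds}. Their sum is at most
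\[
C\sum_{s_k=1/2}\int_0^{h_0}h^{-1+\beta/2}\big\|I_{\sigma_k+\beta/2}(\omega+|u^{(h)}|)\big\|_\infty dh\le C\sum_{s_k=1/2}\big(1+[f]_{\sigma_k+\beta/4}\big),
\]
by \eqref{potential} and Lemma \ref{lem:slice}.

By \eqref{Tk}, both terms on the left are nonnegative, and $\cT_kw_k\geq c\,\cL_{a_1}^{-\sigma_k/2}w_k$. Taking the supremum over $\psi$ and using \eqref{potential} proves \eqref{pair}.
\end{proof}

\begin{lemma}\label{lem:sup}
Consider a nonnegative family with \eqref{hardy}, and let $\gamma>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $[f]_\gamma\le C$, then $\|u_i\|_\infty\le C(1+\|F_i^+\|_\infty+\|G_i^+\|_\infty)^{\gamma/(1+\gamma)}$.
\item If $[v_j]_\gamma\le C$, then $\|v_j\|_\infty\le C(1+\|H_j^+\|_\infty)^{\gamma/(2+\gamma)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (i), Lemma \ref{lem:slice} and \eqref{hardy} give $[u]^\Omega_\gamma\le C$. Let $A=1+\|F_i^+\|_\infty+\|G_i^+\|_\infty$. Write Duhamel's formula with the Neumann kernel from time $t-\tau$ to time $t$, and average over $\tau\in(r^2,2r^2)$, where $r\le h_0$. By \eqref{K1}, $\int_Mp_\tau(x,\cdot)\,dS\le C\tau^{-1/2}$ for bounded $\tau$. Together with \eqref{average}, this gives $u_i\le Cr^{-\gamma}+CrA$. Choose $r=h_0A^{-1/(1+\gamma)}$.

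In case (ii), the same argument on $M$ gives $v_j\le Cr^{-\gamma}+Cr^2A$ with $A=1+\|H_j^+\|_\infty$. Choose $r=h_0A^{-1/(2+\gamma)}$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:classical}}
\begin{proof}
Consider the extension at a time $T<T_{\max}$, and put $\alpha=\alpha_0/2$, so that $2-3\alpha\ge2-\beta$. Lemmas \ref{lem:morrey} and \ref{lem:interior} apply.

For each set $S$ in \eqref{A5}, split $\sum_{k\in S}c_ku_k$ into two components according to the diffusion coefficient. If only one value occurs, let the second component be zero. Apply Proposition \ref{prop:pair} with $s_1=s_2=1/2$ and $g=|f|+|v|$. By Lemma \ref{lem:morrey}, $[g]_{2-3\alpha}+[v]_2\le C$. The sets $S$ cover all indices, so
\[
[f]_{1-2\alpha}\le C\big(1+[f]_{1-2\alpha+\beta/4}\big).
\]
By \eqref{interp}, $[f]_{1-2\alpha}\le C$. We also have $[v]_{2-\beta}\le C$ from Lemma \ref{lem:morrey}.

Let $N=1+\|u\|_\infty+\|v\|_\infty$. All rates are at most $CN^2$, so Lemma \ref{lem:sup} gives
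\[
N\le CN^\theta,\qquad \theta=\max\Big\{\frac{1-2\alpha}{1-\alpha},\ \frac{4-2\beta}{4-\beta}\Big\}<1.
\]
Hence $N\le C$, where $C$ depends on $T$ only through $K$.

By Lemma \ref{lem:mass}, $K$ stays bounded while $T$ does. Theorem \ref{thm:local} then implies $T_{\max}=\infty$. If the total mass is bounded in time, $K$ is bounded independently of $T$, and \eqref{uniform} follows.
\end{proof}

\subsection{The proof of Theorem \ref{thm:single}}
\begin{proof}
Conditions \eqref{A1} and \eqref{A2} hold. Let $\mathcal I_+=\{k:\sbb_k>\sa_k\}$ and $\mathcal I_-=\{k:\sbb_k<\sa_k\}$. Both sets are nonempty, so some linear combination of the masses with positive weights is conserved. Consider the extension at a time $T<T_{\max}$. Lemma \ref{lem:mass} applies to the weighted species, with $K$ independent of $T$. Since $|F_i|\le C\omega$, property \eqref{hardy} holds. Species outside $\mathcal I_+\cup\mathcal I_-$ do not react, and they are bounded by the maximum principle. Fix $\alpha=\alpha_0$.

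\emph{Morrey bounds.} For $k\in\mathcal I_-$ and $l\in\mathcal I_+$, the components $w_k/(\sa_k-\sbb_k)$ and $w_l/(\sbb_l-\sa_l)$ satisfy the hypotheses of Proposition \ref{prop:pair} with $g=0$. Let $\gamma_*=1$ if both $\mathcal I_+$ and $\mathcal I_-$ contain a volume species, and let $\gamma_*=2$ otherwise.

Sum \eqref{pair} over all these pairs. Up to an additive constant, the sum of the left sides controls $[f]_{\gamma_*-2\alpha}+[v]_{2-2\alpha}$. The sum of the right sides is at most $C(1+[v]_2+[f]_{\gamma_*-2\alpha+\beta/4})$. By \eqref{interp}, all left sides are bounded. Thus
\[
[f]_{\gamma_*-2\alpha}+[v]_{2-2\alpha}\le C,
\]
and $[v_j]_{1-2\alpha}\le C$ for every surface species that is paired with a volume species.

\emph{Bounds in $L^\infty$.} Let $N=1+\|u\|_\infty+\|v\|_\infty$. By Lemma \ref{lem:sup}, every surface species is at most $CN^\theta$ for some $\theta<1$. If $\gamma_*=1$, the same holds for every volume species.

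Suppose that $\gamma_*=2$ and that some volume species reacts. After reversing the reaction if necessary, all reacting volume species lie in $\mathcal I_-$. Every species in $\mathcal I_+$ is then a surface species paired with a volume species. By Lemma \ref{lem:sup}(ii), it is at most $CN^{2/3}$.

Let $w_k$ be a reacting volume species. We claim that its boundary rate is at most $CN^{4/3}$. On $(t_1,T)$ this rate is $(\sa_k-\sbb_k)(k_-w^{\sbb}-k_+w^{\sa})$, and outside this interval it is bounded.
\begin{itemize}
\item If no species of $\mathcal I_-$ occurs in $w^{\sbb}$, then $w^{\sbb}\le CN^{4/3}$.
\item Otherwise, some $l\in\mathcal I_-$ has $\sa_l=2$ and $\sbb_l=1$. This forces $l=k$, $w^{\sa}=w_k^2$ and $w^{\sbb}=w_kw_j$ with $j\in\mathcal I_+$. The rate is then $w_k(k_-w_j-k_+w_k)\le Cw_j^2\le CN^{4/3}$.
\end{itemize}
This proves the claim. Lemma \ref{lem:sup}(i), with $\gamma=2-2\alpha$, now gives $\|w_k\|_\infty\le CN^{8/9}$.

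In every case $N\le CN^\theta$ for some $\theta<1$, with $C$ independent of $T$. Together with Theorem \ref{thm:local}, this proves global existence and \eqref{uniform}.
\end{proof}

\end{document}
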